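\documentclass[12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{res}{Result}

\newcommand{\C}{{\bf C}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\car}{\operatorname{car}}
\newcommand{\grade}{\operatorname{grade}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\pf}{\noindent{\bf Proof: }}
\newcommand{\eop}{\hfill$\square$\medskip}

\title{Saturation of Good Filtrations, a Test for Regularity\\
and Regularity in Families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

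Let $D=\C[x_1,\ldots,x_n]\langle\partial_1,\ldots,\partial_n\rangle$ be the Weyl algebra and let $M$ be a holonomic $D$-module, given by generators and relations. When $n=1$, the criterion of Fuchs decides whether $M$ has regular singularities. For a first order system of size $m$, R.~G\'erard and A.~Levelt \cite{GL} give another test: saturate any lattice $m-1$ times under $x\,d/dx$, and see whether the result is stable.

In several variables, following M.~Kashiwara and T.~Kawai \cite{KK}, the analytic module $M^{\rm an}$ is regular near a point when it has there a good filtration whose graded module is killed by all the symbols that vanish on the characteristic variety. We say that $M$ is \emph{regular at finite distance} if this holds at every point of $\C^n$. We say that $M$ is \emph{regular} if its direct image on ${\bf P}^n$ has this property at every point of ${\bf P}^n$. This is the usual notion of an algebraic regular holonomic module (\cite{HTT}, 6.1). By \cite{KK}, regularity can be read at the generic points of the characteristic variety, and A.~van den Essen \cite{vdE} proves this algebraically. These theorems assert that a certain filtration exists. They do not say when a search for it may be abandoned.

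The question matters in computations. The algorithms of M.~Saito, B.~Sturmfels and N.~Takayama \cite{SST} for series solutions take a regular holonomic ideal as input, and they are now applied to Feynman integrals \cite{HPSZ}. The hypothesis can be checked for $A$-hypergeometric systems \cite{SW}, for binomial systems \cite{CF} and for Pfaffian systems with normal crossings \cite{BJM}. For a general module, A.~Assi, F.~Castro-Jim\'enez and M.~Granger \cite{ACG} compute the slopes along a given smooth hypersurface, and T.~Oaku \cite{Oa} treats regular $b$-functions along a given smooth subvariety. To our knowledge, no test for the regularity of an arbitrary holonomic module has been given.

{\bf We give such a test, with no assumption on the singularities, and we use it to determine how regularity depends on parameters.}\\

Let $u_1,\ldots,u_l$ be generators of $M$, and write $D(i)$ for the operators of order at most $i$. Let $I\subset\C[x,\xi]$ be the radical ideal of the characteristic variety $\car M$. Choose operators $P_1,\ldots,P_r$, of orders $d_1,\ldots,d_r$, whose symbols generate $I$. For $j\geq 0$, define a good filtration $F^{(j)}$ of $M$ by
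$$F^{(j)}_i=\sum_{\nu=1}^l\ \sum_{e=0}^{j}\ \sum_{\alpha_1,\ldots,\alpha_e}
D\bigl(i+e-d_{\alpha_1}-\cdots-d_{\alpha_e}\bigr)\,P_{\alpha_1}\cdots P_{\alpha_e}u_\nu\;.$$

\begin{res}
Let $m\geq1$ be an upper bound for the multiplicities of the characteristic cycle of $M$. Then $M$ is regular at finite distance if and only if
$$\dim\bigl(I\cdot\gr^{F^{(m-1)}}M\bigr)<n\;.$$
In general, the set of points where $M^{\rm an}$ is not regular is the projection of the union of the $n$-dimensional components of the support of this module. The number $m-1$ cannot be lowered.
\end{res}

\begin{res}
There is an algorithm which, given a presentation of $M$ over an explicit finitely generated subfield of $\C$, decides whether $M$ is regular holonomic. For holonomic $M$, it computes the set of points of ${\bf P}^n$ where regularity fails. If $M$ is regular at finite distance, it computes a good filtration whose graded module has a radical annihilator.
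\end{res}

The proof has two steps. At the generic point of a component of $\car M$, we adapt the argument of G\'erard and Levelt, with the multiplicity in place of the size of the system. We then pass from the generic points to the whole variety by purity, using the maximality principle of O.~Gabber. The first step also yields a number which measures the failure of regularity along a component (Definition \ref{dorder}).

\begin{res}
The order of irregularity of $M$ along a component of $\car M$ of multiplicity $m$ is a rational number $a/b-1$ with $1\leq b\leq a\leq m$. It can be computed, and it is zero exactly when $M$ is regular along that component.
\end{res}

Now let $B$ be a finitely generated commutative $\C$-algebra and $M$ a finitely generated module over $B\otimes D$. Write $M(t)$ for its fibre at a closed point $t$ of $\Spec B$. The operators $x(x-t)\partial-1$ and $x^2\partial-t$ show that regularity is neither a closed nor an open condition. Other properties, such as simplicity for $x\partial-t$, depend on infinitely many integrality conditions. For regularity this does not happen.

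\begin{res}
The set of $t$ for which $M(t)$ is regular holonomic is constructible. In particular, among the systems of a given number of operators of bounded order and degree, the regular holonomic ones are described by finitely many polynomial equations and inequations in the coefficients.
\end{res}

Following Ph.~Maisonobe \cite{Ma}, we say that $M$ is majorized by a conic Lagrangian variety $\Lambda$ if its relative characteristic variety lies in $\Lambda\times\Spec B$. In the relative Riemann--Hilbert correspondence, the regularity of such a family is defined fibre by fibre \cite{FM,FMS}. We show that for algebraic families the filtrations of the fibres can be chosen together.

\begin{res}
Suppose that $M$ is majorized by $\Lambda$. All the $M(t)$ are regular at finite distance if and only if $M$ has a good filtration over $B\otimes D$ whose graded module is killed by the ideal of $\Lambda$. If $M$ is flat over $B$, the set of $t$ for which $M(t)$ is regular at finite distance is closed.
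\end{res}

\tableofcontents

\section{Saturation of the lattices of a $D$-module}

\subsection{Rees ring and lattices}\label{srees}

Let $B$ be a commutative Noetherian $\Q$-algebra. We filter $D_B=B[x]\langle\partial\rangle$ by the order, the elements of $B$ having order zero. The Rees ring
$$R=\bigoplus_{i\geq0}D_B(i)\,z^i$$
is Noetherian. The element $z$ is central, and $S=R/zR=B[x,\xi]$ is commutative.

Let $M$ be a finitely generated left $D_B$-module. A \underline{lattice} of $M$ is a finitely generated graded $R$-submodule $L$ of $M[z,z^{-1}]$ such that $L[z^{-1}]=M[z,z^{-1}]$. The formula $L=\bigoplus F_iz^i$ identifies lattices with good filtrations, and $L/zL=\gr^FM$. If $L$ and $L'$ are lattices, then $z^cL'\subset L$ for large $c$. The support of $L/zL$ in $\Spec S$ does not depend on $L$. It is the (relative) characteristic variety $\car M$.

Let $I$ be an ideal of $S$, homogeneous in $\xi$, and let $J$ be its inverse image in $R$. This is a graded two-sided ideal containing $z$. Choose finitely many $P_\alpha\in D_B(d_\alpha)$ whose classes modulo $D_B(d_\alpha-1)$ generate $I$, and put $p_\alpha=P_\alpha z^{d_\alpha}$. For every lattice $L$,
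\begin{equation}\label{eJ}
JL=zL+\sum_\alpha p_\alpha L\;.
\end{equation}
Commutators in $R$ are divisible by $z$. Hence, if the $v_\nu$ generate $L$, the $zv_\nu$ and the $p_\alpha v_\nu$ generate $JL$.

For integers $a,b\geq1$ we put
$$T_{a,b}L=L+z^{-b}J^aL\;,\qquad TL=T_{1,1}L=z^{-1}JL\;.$$
These operations send lattices to lattices. They preserve inclusions and sums, and commute with multiplication by $z$. Multiplication by $z$ gives
\begin{equation}\label{eT}
TL/L\simeq JL/zL=I\cdot(L/zL)\;.
\end{equation}
If $L$ is generated by $u_1,\ldots,u_l$, placed in degree zero, then $T^jL$ is the lattice of the filtration $F^{(j)}$ of the introduction.

\subsection{Length along a component of the characteristic variety}

Until the end of this section, $B$ is a field of characteristic zero and $M$ is holonomic. All components of $\car M$ then have dimension $n$. We fix a closed conic set $\Lambda\supset\car M$ of dimension at most $n$, and take for $I$ its radical ideal. We also fix the prime ideal $\p$ of a component of $\car M$. Note that $IS_\p=\p S_\p$.

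Suppose that an $R$-module $N$ has a finite filtration whose quotients are finitely generated $S$-modules supported in $\car M$. We write $\ell(N)$ for the sum of the lengths of the localizations of these quotients at $\p$. By the refinement theorem, $\ell(N)$ does not depend on the filtration, and $\ell$ is additive in exact sequences. This applies to $L'/L$ for lattices $L\subset L'$. The integer
$$m_\p=\ell(L/zL)\geq1$$
is independent of $L$. It is the multiplicity of $\p$ in the characteristic cycle.

For two lattices, we write $L\preceq L'$ if $\ell\bigl((L+L')/L'\bigr)=0$. We write $L\approx L'$ if $L\preceq L'$ and $L'\preceq L$. By additivity of $\ell$, the relation $\preceq$ is transitive and is compatible with sums and with multiplication by $z^{\pm1}$. It holds when $L\subset L'$.

\begin{lemma}\label{lJ}
If $L\preceq L'$, then $JL\preceq JL'$, and hence $T_{a,b}L\preceq T_{a,b}L'$.
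\end{lemma}

\pf It suffices to show that $L_0\subset L_1$ and $\ell(L_1/L_0)=0$ imply $\ell(JL_1/JL_0)=0$. The module $(JL_0+zL_1)/JL_0$ is a quotient of $zL_1/zL_0\simeq L_1/L_0$. Next, consider
$$\bigoplus_\alpha\frac{L_1}{L_0}\longrightarrow\frac{JL_1}{JL_0+zL_1}\;,\qquad (v_\alpha)\longmapsto\sum_\alpha p_\alpha v_\alpha\;.$$
This map is $R$-linear because commutators lie in $zR$, and it is surjective by (\ref{eJ}). Thus $JL_1/JL_0$ is an extension of two modules of length zero.\eop

\begin{definition}\label{dreg}
We say that $M$ is regular along $\p$ if some lattice satisfies $TL\preceq L$.
\end{definition}

By (\ref{eT}), the relation $TL\preceq L$ means that $\p$ kills $(L/zL)_\p$. The definition is therefore independent of $\Lambda$.

\subsection{Number of steps of the saturation}

The proof of the next proposition follows the one given in \cite{GL} for ordinary differential systems.

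\begin{proposition}\label{pbound}
Let $\Theta=T_{a,b}$, and call a lattice $L$ stable if $\Theta L\preceq L$. Suppose that a stable lattice exists. Then, for every lattice $L$ and every $j\geq m_\p-1$, the lattice $\Theta^jL$ is stable.
\end{proposition}

\pf Put $m=m_\p$. By Lemma \ref{lJ},
\begin{equation}\label{estab}
V\ \mbox{stable and}\ L\preceq V\quad\Longrightarrow\quad \Theta^jL\preceq V\ \mbox{for all}\ j\;.
\end{equation}
Multiplying a stable lattice by a power of $z$, we get a stable lattice $V\supset L$. By (\ref{estab}), the nondecreasing sequence $\ell(\Theta^jL/L)$ is bounded by $\ell(V/L)$. So there is $N\geq m$ such that $L'=\Theta^NL$ is stable. Put
$$V_{-1}=zL'\;,\qquad V_j=\Theta^jL+zL'\quad(0\leq j\leq m)\;.$$
The chain $V_{-1}\subset V_0\subset\cdots\subset V_m$ has $m+1$ steps and lies between $zL'$ and $L'$. Since $\ell(L'/zL')=m$, there is a $j$ with $-1\leq j\leq m-1$ and $V_{j+1}\preceq V_j$.

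This $V_j$ is stable. For $j=-1$ that is clear, and for $j\geq0$ we have
$$\Theta V_j=\Theta^{j+1}L+z\Theta L'\preceq V_{j+1}\preceq V_j\;.$$
Moreover $L\subset V_{j+1}\preceq V_j$. So (\ref{estab}) gives $L'\preceq V_j$, and in particular
$$L'\preceq\Theta^{m-1}L+zL'\;.$$
Substituting this relation into itself, we get $L'\preceq\Theta^{m-1}L+z^cL'$ for all $c\geq1$. For large $c$ we have $z^cL'\subset L$, whence $L'\approx\Theta^{m-1}L$. By Lemma \ref{lJ}, $\Theta^{m-1}L$ and all the following lattices are stable.\eop

With (\ref{eT}), the case $a=b=1$ gives:

\begin{corollary}\label{cgeneric}
Let $j\geq m_\p-1$. Then $M$ is regular along $\p$ if and only if $\p$ is not in the support of $I\cdot\gr^{F^{(j)}}M$.
\end{corollary}

\begin{remark}\label{rsharp}
{\rm The bound is sharp. Take $n=1$ and $M=Du=D/Dx^m$, with $I=(x)$ and $P_1=x$. The multiplicity is $m$. The elements $\partial^cx^iu$, for $c\geq0$ and $0\leq i<m$, form a basis of $M$ adapted to $F^{(j)}$, and their degrees are $c-\min(i,j)$. So $\gr^{F^{(j)}}M$ is free over $\C[\xi]$ on the classes $e_i$ of the $x^iu$. We have $xe_i=e_{i+1}$ for $j\leq i<m-1$, and $xe_i=0$ otherwise. Thus $I\cdot\gr^{F^{(j)}}M$ is zero for $j\geq m-1$ and has dimension $1$ for $j<m-1$.}
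\end{remark}

\subsection{Order of irregularity}

We take here $\Lambda=\car M$. Call a pair of positive integers $(a,b)$ \underline{admissible} if some lattice satisfies $J^aL\preceq z^bL$, that is, $T_{a,b}L\preceq L$. The pair $(m_\p,1)$ is admissible, since $(L/zL)_\p$ has length $m_\p$. Every admissible pair has $b\leq a$, since $z^aL\subset J^aL$.

\begin{definition}\label{dorder}
The order of irregularity $\rho_\p$ of $M$ along $\p$ is the infimum of $a/b-1$ over the admissible pairs.
\end{definition}

Rational invariants of this kind are attached to a smooth Lagrangian variety by Y.~Laurent \cite{La}, by means of a Newton polygon. We do not use that theory.

\begin{proposition}\label{porder}
The infimum is attained by an admissible pair with $1\leq b\leq a\leq m_\p$. It is zero if and only if $M$ is regular along $\p$.
\end{proposition}

\pf Let $J^aL\preceq z^bL$. For $t\in\Z$, put
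$$W_t=\sum_{i=0}^{a-1}z^{\lceil(t-ib)/a\rceil}J^iL\;.$$
Then $W_{t+1}\subset W_t$ and $W_{t+a}=zW_t$. We also have
\begin{equation}\label{eW}
JW_t\preceq W_{t+b}\;.
\end{equation}
Indeed, $J$ sends the term of index $i<a-1$ of $W_t$ onto the term of index $i+1$ of $W_{t+b}$. It sends the last term onto $z^{\lceil(t+b)/a\rceil-b}J^aL\preceq z^{\lceil(t+b)/a\rceil}L$.

List the $W_t$, up to $\approx$, as a strictly decreasing chain $(U_i)_{i\in\Z}$, and define $\iota(t)$ by $W_t\approx U_{\iota(t)}$. Since $\ell(W_t/W_{t+a})=m_\p$, there is a $q$ with $1\leq q\leq m_\p$ such that $\iota(t+a)=\iota(t)+q$ and $U_{i+q}\approx zU_i$. Let $\varphi(i)$ be the largest $j$ with $JU_i\preceq U_j$. It exists because $zU_i\subset JU_i\subset U_i$. The function $\varphi$ is nondecreasing by Lemma \ref{lJ}. It satisfies $\varphi(i+q)=\varphi(i)+q$ and, by (\ref{eW}), $\varphi(\iota(t))\geq\iota(t+b)$.

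The map induced by $\varphi$ on $\Z/q\Z$ has a periodic point. So there are integers $i=\iota(t)$, $a'$ and $b'$ with $1\leq a'\leq q$ and $\varphi^{a'}(i)=i+qb'$. Then $J^{a'}U_i\preceq z^{b'}U_i$, and
$$i+qab'=\varphi^{aa'}(i)\geq\iota(t+aa'b)=i+qa'b\;.$$
Thus $(a',b')$ is admissible, with $a'\leq m_\p$ and $a'/b'\leq a/b$. There are finitely many such pairs, which proves the first assertion.

If $\rho_\p=0$, we can take $a=b$, and (\ref{eW}) reads $JW_0\preceq zW_0$. So $M$ is regular along $\p$. The converse is clear.\eop

\begin{remark}
{\rm Let $M=Du=D/D(x^2\partial-1)$, the module of $e^{-1/x}$. Here $I=(x\xi)$, and $\p=(x)$ has multiplicity $2$. Take $P_1=x\partial$ and $v=P_1u$. Since $u=xv$, the filtration $F^{(1)}$ is generated by $v$, with the single relation $(x^2\partial+x-1)v=0$. Hence $I\cdot\gr^{F^{(1)}}M=(x\xi)/(x^2\xi)$, whose support contains $\p$. So $M$ is not regular along $\p$, and Proposition \ref{porder} forces $\rho_\p=1$, which is the Poincar\'e rank.}
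\end{remark}

\section{Purity of lattices and the test for regularity}

\subsection{Increasing sequences of lattices}\label{spure}

In this subsection $B=\C[s_1,\ldots,s_p]$, with $p\geq0$. We work on an open set $X=\{h\neq0\}$ of $\C^n$, where $h\in\C[x]$ is nonzero. That is, we invert $h$ in $D_B$, $R$ and $S$. Nothing changes in \ref{srees}.

Filter $R$ by the order of the operators, so that $x$, $s$ and $z$ have order $0$ and $z\partial_i$ has order $1$. The graded ring is $S[z]$, a regular affine domain of dimension $2n+p+1$. For a finitely generated $R$-module $N$, we write $\dim N$ for the dimension of the support of its graded module for a good filtration. In a short exact sequence, the dimension of the middle term is the maximum of the other two. For a graded $S$-module it is the usual dimension.

Recall that $\grade N$ is the least $i$ with ${\rm Ext}^i_R(N,R)\neq0$. A module is pure if all its nonzero submodules have the same grade. We use two known results, from Appendix IV of \cite{Bj}.

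\begin{enumerate}
\item[(A)] The ring $R$ is Auslander regular, and $\grade N=2n+p+1-\dim N$ (Theorem 4.15 there).
\item[(B)] (Gabber's maximality principle.) Over an Auslander regular ring, let $E_0\subset E_1\subset\cdots$ be finitely generated pure modules of grade $g$, with $\grade(E_j/E_0)\geq g+2$ for all $j$. Then the sequence is stationary (Propositions 2.9 and 2.10 there). The reason is that the $E_j$ embed compatibly in the Noetherian module ${\rm Ext}^g({\rm Ext}^g(E_0,R),R)$.
\end{enumerate}

It is shown in \cite{Ma} that a $D[s]$-module majorized by a Lagrangian and without $\C[s]$-torsion is pure, and (B) is applied there to such modules. We use the same method for lattices.

\begin{proposition}\label{pstat}
Let $M$ be a finitely generated $D_B$-module without $B$-torsion, such that $\dim\car M\leq n+p$. Let $L_0\subset L_1\subset\cdots$ be lattices with $\dim(L_{j+1}/L_j)\leq n+p-1$ for all $j$. Then the sequence is stationary.
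\end{proposition}

\pf We may assume $M\neq0$. Let $L=\bigoplus F_jz^j$ be a lattice. The filtration $G_iL=\bigoplus_jF_{\min(i,j)}z^j$ is good, with graded module $(\gr^FM)[z]$. Hence $\dim L\leq n+p+1$.

Let $N$ be a nonzero submodule of $L$, graded or not. Since $M[z,z^{-1}]$ has no $\C[s,z]$-torsion, $N\otimes_{\C[s,z]}\C(s,z)$ is nonzero. It is a module over $R\otimes_{\C[s,z]}\C(s,z)$, which is the ring of differential operators on $X$ over the field $\C(s,z)$, filtered by the order. By Bernstein's inequality, the generic fibre of the support of $\gr N$ over $\Spec\C[s,z]$ has dimension at least $n$. So $\dim N\geq n+p+1$.

By (A), every lattice is therefore pure of grade $n$, and $\grade(L_j/L_0)\geq n+2$. We conclude by (B).\eop

\subsection{Criterion for regularity}

Let now $B=\C$, and let $M$ be a holonomic $D$-module. As before, $I$ is the ideal of a closed conic set $\Lambda\supset\car M$ of dimension at most $n$. Denote by $\Lambda^{\rm irr}$ the union of the components of $\car M$ along which $M$ is not regular, and by $\pi$ the projection $T^*\C^n\to\C^n$. Since $\Lambda^{\rm irr}$ is conic, $\pi(\Lambda^{\rm irr})$ is Zariski closed.

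The first assertion below is essentially that of \cite{KK} and \cite{vdE}. We give the proof, so that no comparison of Definition \ref{dreg} with their microlocal definitions is needed.

\begin{proposition}\label{pglobal}
The module $M^{\rm an}$ is regular near $x_0\in\C^n$ if and only if $x_0\notin\pi(\Lambda^{\rm irr})$. If $\Lambda^{\rm irr}$ is empty, the sequence $T^jL$ is stationary for every lattice $L$.
\end{proposition}

\pf Let $m\geq1$ bound the multiplicities. Let $X=\{h\neq0\}$ be a nonempty open set disjoint from $\pi(\Lambda^{\rm irr})$. By Proposition \ref{pbound}, for $j\geq m-1$ the support of $T^{j+1}L/T^jL$ contains no component of $\car M$ that meets $T^*X$. So it has dimension at most $n-1$ over $X$. By Proposition \ref{pstat} with $p=0$, the sequence $(T^jL)[1/h]$ is stationary. Taking $h=1$ gives the last assertion.

By (\ref{eT}), the limit is a good filtration of $M[1/h]$ whose graded module is killed by $I$. Take $\Lambda=\car M$. Then $I$ also generates the ideal of the analytic space $(\car M)^{\rm an}$, so $M^{\rm an}$ is regular on $X$. Every point outside $\pi(\Lambda^{\rm irr})$ lies in such an $X$.

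Conversely, suppose that $M^{\rm an}$ is regular near $x_0$. Let ${\cal O}$ be the ring of holomorphic germs at $x_0$. The Rees ring ${\cal R}={\cal O}\otimes_{\C[x]}R$ of analytic differential operators is Noetherian. By hypothesis, ${\cal O}\otimes_{\C[x]}M$ has a lattice ${\cal V}$ over ${\cal R}$ with $p_\alpha{\cal V}\subset z{\cal V}$ for all $\alpha$. After multiplication by a power of $z$, it contains ${\cal O}\otimes L$. It then contains all the ${\cal O}\otimes T^jL$, which are submodules of $({\cal O}\otimes M)[z,z^{-1}]$ by flatness. As ${\cal V}$ is Noetherian, there is an $N$ such that the $S$-module $Q=T^{N+1}L/T^NL$ satisfies ${\cal O}\otimes_{\C[x]}Q=0$. By faithful flatness, the localization of $Q$ at $x_0$ is zero. So the support of $Q$ does not meet $\pi^{-1}(x_0)$. Hence $M$ is regular along every component of $\car M$ that meets $\pi^{-1}(x_0)$.\eop

Corollary \ref{cgeneric} and Proposition \ref{pglobal} give the following theorem. With Remark \ref{rsharp}, it proves Result 1.

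\begin{theorem}\label{tcrit}
Let $m\geq1$ bound the multiplicities of the characteristic cycle of $M$. Then $\Lambda^{\rm irr}$ is the union of the $n$-dimensional components of the support of $I\cdot\gr^{F^{(m-1)}}M$, and $\pi(\Lambda^{\rm irr})$ is the set of points where $M^{\rm an}$ is not regular. In particular, $M$ is regular at finite distance if and only if $\dim\bigl(I\cdot\gr^{F^{(m-1)}}M\bigr)<n$.
\end{theorem}

\subsection{The algorithm}

Let $k\subset\C$ be an explicitly given finitely generated extension of $\Q$. We use the following known algorithms.

\begin{itemize}
\item Over $k[x,\xi]$: annihilators, radicals, minimal primes, dimensions and degrees of finitely presented modules \cite{GP}.
\item Over $D_k$: the relations among finitely many elements of a finitely presented module, and a presentation of the graded module for the filtration defined by generators of prescribed degrees \cite{SST,OT}. A holonomic module can be effectively written as a cyclic module \cite{Le}.
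\item Given a polynomial $f$ and a cyclic $D_k$-module $N$ which is holonomic outside $f=0$, a finite presentation of $N[1/f]$ \cite{OTW}.
\end{itemize}

Graded modules, supports, dimensions and degrees commute with the extension from $k$ to $\C$. So do radicals, since the characteristic is zero.

\begin{theorem}\label{talgo}
From a finite presentation of a $D_k$-module, one can decide whether its extension $M$ to $\C$ is regular holonomic. If $M$ is holonomic, one can compute the set of points of ${\bf P}^n$ where its direct image is not regular, and the order of irregularity along each component of $\car M$. If $M$ is regular at finite distance, one can compute a good filtration whose graded module has annihilator $I$, the radical ideal of $\car M$.
\end{theorem}

\pf The test at finite distance is as follows.
\begin{enumerate}
\item Compute $G=\gr^{F^{(0)}}M$. If $\dim G>n$, then $M$ is not holonomic. If $G=0$, there is nothing to do.
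\item Compute homogeneous generators of $I=\sqrt{{\rm Ann}\,G}$, and lift them to operators $P_\alpha$.
\item Let $m$ be the degree of the $k[x,\xi]$-module $G$. It equals $\sum_\p m_\p\deg V(\p)$, so it bounds every multiplicity.
\item Compute $G'=\gr^{F^{(m-1)}}M$ from the finite list of generators of $F^{(m-1)}$.
\item Compute the $n$-dimensional part of the support of $IG'$, and intersect it with $\xi=0$.
\end{enumerate}
By Theorem \ref{tcrit}, the output is the set of points of $\C^n$ where $M^{\rm an}$ is not regular.

Each of the $n$ other standard charts of ${\bf P}^n$ is an affine space, with coordinates $y=1/x_i$ and $x_j/x_i$ for $j\neq i$. Write $M$ as a cyclic module. Express its relations in these coordinates, and multiply them on the left by a power of $y$ to clear denominators. We get a cyclic module $N$, holonomic outside $y=0$, such that $N[1/y]$ is the direct image of $M$ on this chart. Compute $N[1/y]$ and apply the test to it. This decides regularity and gives the set of points where it fails.

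By Proposition \ref{porder}, to find $\rho_\p$ it suffices to decide which pairs $1\leq b\leq a\leq m$ are admissible. Put $L'=T_{a,b}^{m-1}L$ and $L''=T_{a,b}^mL$. Both have explicit generators, by \ref{srees}. By Proposition \ref{pbound}, $(a,b)$ is admissible if and only if $\ell(L''/L')=0$. Since $z$ is nilpotent on $L''/L'$, this is equivalent to $\ell\bigl(L''/(L'+zL'')\bigr)=0$. The last module is the quotient of $L''/zL''$ by the classes of the generators of $L'$, so its support can be computed.

Finally, if $M$ is regular at finite distance, compute $\gr^{F^{(j)}}M$ for $j=0,1,\ldots$ until it is killed by $I$. This happens by Proposition \ref{pglobal} and (\ref{eT}).\eop

This proves Result 2 and, with Proposition \ref{porder}, Result 3. We make no claim about the cost of the computation.

\section{Regularity in a family of $D$-modules}

In this section $B$ is a finitely generated commutative $\C$-algebra and $M$ is a finitely generated $D_B$-module. The points $t$ of $\Spec B$ that we consider are closed points. For a $B$-module $N$ we put $N(t)=N/\m_tN$.

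We use two classical properties of analytic regular holonomic modules (\cite{KK}; \cite{Bj}, Chapter V). They are stable under submodules, quotients and extensions. They are also stable under tensor product over the structure sheaf. In particular, if $N=N[1/f]$ is holonomic and $c\in\C$, then $N$ is regular at finite distance if and only if $Nf^c$ is.

\subsection{Behaviour of the general fibre}

\begin{proposition}\label{pgen}
Suppose that $B$ is a domain, with field of fractions $K$. There is a dense open set of $\Spec B$ such that, for all $t$ in this set:
\begin{enumerate}
\item $M(t)$ is holonomic if and only if $M_K=K\otimes_BM$ is holonomic;
\item in that case, $M(t)$ is regular at finite distance if and only if $M_K$ is regular along every component of its characteristic variety.
\end{enumerate}
\end{proposition}

\pf We shall invert finitely many nonzero elements of $B$. This allows us to assume, for any given finitely generated $S$-module, that it is flat over $B$ and that its fibres have the dimension of its generic fibre. Since the characteristic is zero, we may also assume that any given reduced quotient ring of $S$ has reduced fibres (\cite{EGA}, 6.9.1, 9.2.6 and 9.7.7).

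If $F$ is a good filtration and $\gr^FM$ is flat over $B$, then all the $M/F_i$ are flat. The image of $F$ in $M(t)$ then satisfies
\begin{equation}\label{espec}
\gr^F(M(t))=(\gr^FM)(t)\;.
\end{equation}
Applied to $G=\gr^{F^{(0)}}M$, this proves the first assertion.

Suppose that $M_K$ is holonomic, and let $I\subset S$ be the radical of the annihilator of $G$. We may assume that $S/I$ has reduced fibres. The image $I_t$ of $I$ in $\C[x,\xi]$ is then the radical ideal of $\car M(t)$.

The module $G$ has a finite filtration with quotients $S/\q_1,\ldots,S/\q_m$, where the $\q_i$ are prime ideals containing $I$. We may assume that $m\geq1$ and that these rings have reduced fibres. At a minimal prime of $I_t$, each of these fibres has length at most $1$. So $m$ bounds the multiplicities of all the $M(t)$, and likewise those of $M_K$.

Form $F'=F^{(m-1)}$ over $B$, using the ideal $I$, and put $G'=\gr^{F'}M$. The description by generators shows that the filtration induced by $F'$ on $M(t)$, or on $M_K$, is the filtration $F^{(m-1)}$ of that module. We may assume that $G'$ and $G'/IG'$ are flat over $B$. By (\ref{espec}),
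$$I_t\cdot\gr^{F'}(M(t))=(IG')(t)\;.$$
We may also assume that the dimension of this module is that of $K\otimes_BIG'$. The second assertion now follows from Theorem \ref{tcrit} for $M(t)$ and Corollary \ref{cgeneric} for $M_K$.\eop

\subsection{Constructibility of the regular locus}

The direct image of $M$ on ${\bf P}^n$ need not be finitely generated over the relative differential operators, so Proposition \ref{pgen} does not apply to it. We get around this by adding a parameter.

\begin{theorem}\label{tcons}
The set of $t$ for which $M(t)$ is holonomic and regular at finite distance is constructible. So is the set of $t$ for which $M(t)$ is regular holonomic.
\end{theorem}

\pf By Noetherian induction, it suffices to show that, when $B$ is a domain, each of the two sets contains or misses a dense open set. For the first set this is Proposition \ref{pgen}. For the second, we may assume that $M_K$ and all the $M(t)$ are holonomic, and treat each chart at infinity separately.

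Consider the chart with coordinates $y=1/x_i$ and $x_j/x_i$. Let $D'_B$ be its Weyl algebra, so that $D'_B[1/y]=D_B[1/x_i]$. Put $H=M[1/x_i]$. Then $H(t)$ is the direct image of $M(t)$ on this chart, and $H_K$ is a holonomic $D'_K$-module. Let $s$ be a new variable, and consider the $D'_{B[s]}$-modules
$$E=H[s]\,y^s\;,\qquad N=\sum_{\nu=1}^lD'_{B[s]}\,u_\nu y^s\subset E\;.$$
The module $N$ is finitely generated, and $E$ is generated by the $u_\nu y^{s-j}$ for $j\geq0$.

Apply Bernstein's functional equation \cite{Be} to $H_K$ and clear denominators. We get a nonzero $b\in B[s]$ such that, in $E$,
$$b(s)\,u_\nu y^s\in D'_{B[s]}\,u_\nu y^{s+1}\qquad(1\leq\nu\leq l)\;.$$
Replacing $s$ by $s-j$, we see that every element of $E/N$ is killed by a product of polynomials $b(s-j)$ with $j\geq1$. Let $(t,c)$ be a point of $\Spec B[s]$ such that $b(t,c-j)\neq0$ for all $j\geq1$. Then $N$ and $E$ have the same localization at $(t,c)$, so
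$$N(t,c)=E(t,c)=H(t)\,y^c\;.$$
This module is holonomic, and it is regular on the chart if and only if $H(t)$ is.

By Proposition \ref{pgen} applied to $N$, there is a nonzero $g\in B[s]$ such that the $N(t,c)$ with $g(t,c)\neq0$ are either all holonomic and regular on the chart, or none of them is. For $t$ in a dense open set, the polynomials $b(t,\cdot)$ and $g(t,\cdot)$ are nonzero. For such a $t$, all but countably many $c$ satisfy both $g(t,c)\neq0$ and the condition on $b$. So the regularity of $H(t)$ on the chart does not depend on $t$ in this open set.\eop

Taking for $B$ the polynomial ring in the coefficients of a system of operators, we obtain the second statement of Result 4.

\subsection{Families majorized by a Lagrangian}

Fix a conic Lagrangian variety $\Lambda\subset T^*\C^n$, possibly singular or reducible. Let $I\subset S$ be the ideal generated by the radical ideal of $\Lambda$, and define $T$ with this ideal. We suppose that $M$ is majorized by $\Lambda$, that is, $\car M\subset\Lambda\times\Spec B$. All the $M(t)$ are then holonomic. A lattice is called \underline{saturated} if $TL=L$. By (\ref{eT}), this means that $I$ kills $L/zL$.

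\begin{lemma}\label{lsat}
If $M$ has a saturated lattice, every $M(t)$ is regular at finite distance.
\end{lemma}

\pf The image of this lattice is a saturated lattice of $M(t)$. So $M(t)$ is regular along all components, and Proposition \ref{pglobal} applies.\eop

\begin{proposition}\label{ptf}
Suppose that $B$ is a domain and that $M$ has no $B$-torsion. If $M(t)$ is regular at finite distance for a Zariski dense set of $t$, then $M$ has a saturated lattice.
\end{proposition}

\pf Suppose first that $B=\C[s_1,\ldots,s_p]$. By Proposition \ref{pgen}, $M_K$ is regular along all components. Let $m\geq1$ bound its multiplicities, let $L$ be a lattice of $M$, and put $Q_j=T^{j+1}L/T^jL$. By Proposition \ref{pbound}, $\dim(K\otimes_BQ_j)<n$ for $j\geq m-1$. The support of $Q_j$ lies in $\Lambda\times\C^p$, and it therefore contains no irreducible component of this product. So $\dim Q_j\leq n+p-1$ for $j\geq m-1$. By Proposition \ref{pstat}, the sequence $T^jL$ is stationary, and its limit is saturated.

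In general, choose a Noether normalization $B'=\C[s_1,\ldots,s_p]\subset B$. Over $B'$, the module $M$ is still finitely generated, torsion free and majorized by $\Lambda$. Its fibre at a point $t'$ of $\C^p$ is a successive extension of quotients of the $M(t)$, for $t$ above $t'$. By Proposition \ref{pgen}, $M(t)$ is regular at finite distance for $t$ in a dense open set. Hence so is the fibre at a general $t'$. The first case gives a saturated lattice $L'$ over $B'$, and $BL'$ is a saturated lattice over $B$.\eop

\begin{corollary}\label{cclosed}
If $M$ is flat over $B$, the set of $t$ for which $M(t)$ is regular at finite distance is closed.
\end{corollary}

\pf Let $\Spec(B/\q)$ be an irreducible component of the closure of this set. The module $M/\q M$ is flat, hence torsion free, over the domain $B/\q$. By Proposition \ref{ptf} and Lemma \ref{lsat}, all its fibres are regular at finite distance.\eop

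\begin{theorem}\label{trel}
A module $M$ majorized by $\Lambda$ has a saturated lattice if and only if all its fibres are regular at finite distance.
\end{theorem}

\pf One implication is Lemma \ref{lsat}. Suppose that all the fibres are regular at finite distance.

This hypothesis passes to quotients. It also passes to a submodule $N$. Indeed, the Artin--Rees lemma holds for the centrally generated ideal $\m_tD_B$, so $N\cap\m_t^eM\subset\m_tN$ for large $e$. Hence $N(t)$ is a subquotient of $M/\m_t^eM$, which is a successive extension of quotients of $M(t)$.

Next, the existence of a saturated lattice passes to extensions. Let $M'\subset M$, and let $L'$ and $L''$ be saturated lattices of $M'$ and $M/M'$. Choose a lattice $L$ of $M$ with image $L''$. Then $TL\subset L+M'[z,z^{-1}]$. Since $TL$ is finitely generated, $TL\subset L+z^{-c}L'$ for some $c$. The lattice $L+z^{-c}L'$ is then saturated.

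Finally, if $M\neq0$, let $\q$ be maximal among the annihilators in $B$ of the nonzero elements of $M$. This ideal is prime. The elements killed by $\q$ form a nonzero $D_B$-submodule without torsion over $B/\q$. As $M$ is Noetherian, repeating this gives a finite filtration of $M$ whose quotients are torsion free modules over integral quotients of $B$. Each of them is majorized by $\Lambda$ and has fibres regular at finite distance. So each has a saturated lattice by Proposition \ref{ptf}, and so does $M$.\eop

Theorem \ref{trel} and Corollary \ref{cclosed} prove Result 5.

\begin{thebibliography}{HPSZ}

\bibitem[ACG]{ACG} A.~Assi, F.~J.~Castro-Jim\'enez, M.~Granger, \emph{How to calculate the slopes of a $D$-module}, Compositio Math. 104 (1996), 107--123.

\bibitem[BJM]{BJM} M.~A.~Barkatou, M.~Jaroschek, S.~S.~Maddah, \emph{Formal solutions of completely integrable Pfaffian systems with normal crossings}, J. Symbolic Comput. 81 (2017).

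\bibitem[Be]{Be} I.~N.~Bernstein, \emph{The analytic continuation of generalized functions with respect to a parameter}, Funct. Anal. Appl. 6 (1972), 273--285.

\bibitem[Bj]{Bj} J.-E.~Bj\"ork, \emph{Analytic $D$-modules and applications}, Kluwer, 1993.

\bibitem[CF]{CF} F.~J.~Castro-Jim\'enez, M.-C.~Fern\'andez-Fern\'andez, \emph{On irregular binomial $D$-modules}, Math. Z. 272 (2012).

\bibitem[EGA]{EGA} A.~Grothendieck, J.~Dieudonn\'e, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV}, Publ. Math. IH\'ES 24 (1965) and 28 (1966).

\bibitem[vdE]{vdE} A.~van den Essen, \emph{Modules with regular singularities over filtered rings}, Publ. RIMS 22 (1986), 849--887.

\bibitem[FM]{FM} L.~Fiorot, T.~Monteiro Fernandes, \emph{Relative strongly regular holonomic $D$-modules and the Riemann--Hilbert correspondence}, arXiv:1811.07151.

\bibitem[FMS]{FMS} L.~Fiorot, T.~Monteiro Fernandes, C.~Sabbah, \emph{Relative regular Riemann--Hilbert correspondence II}, arXiv:2203.05444.

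\bibitem[GL]{GL} R.~G\'erard, A.~H.~M.~Levelt, \emph{Invariants mesurant l'irr\'egularit\'e en un point singulier des syst\`emes d'\'equations diff\'erentielles lin\'eaires}, Ann. Inst. Fourier 23 (1973), 157--195.

\bibitem[GP]{GP} G.-M.~Greuel, G.~Pfister, \emph{A Singular introduction to commutative algebra}, 2nd ed., Springer, 2008.

\bibitem[HPSZ]{HPSZ} J.~Henn, E.~Pratt, A.-L.~Sattelberger, S.~Zoia, \emph{$D$-module techniques for solving differential equations in the context of Feynman integrals}, arXiv:2303.11105.

\bibitem[HTT]{HTT} R.~Hotta, K.~Takeuchi, T.~Tanisaki, \emph{$D$-modules, perverse sheaves, and representation theory}, Birkh\"auser, 2008.

\bibitem[KK]{KK} M.~Kashiwara, T.~Kawai, \emph{On holonomic systems of microdifferential equations III. Systems with regular singularities}, Publ. RIMS 17 (1981), 813--979.

\bibitem[La]{La} Y.~Laurent, \emph{Polygone de Newton et $b$-fonctions pour les modules microdiff\'erentiels}, Ann. Sci. \'Ecole Norm. Sup. 20 (1987), 391--441.

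\bibitem[Le]{Le} A.~Leykin, \emph{Algorithmic proofs of two theorems of Stafford}, J. Symbolic Comput. 38 (2004); arXiv:math/0204303.

\bibitem[Ma]{Ma} Ph.~Maisonobe, \emph{Filtration relative, l'id\'eal de Bernstein et ses pentes}, Rend. Semin. Mat. Univ. Padova 150 (2023), 81--125.

\bibitem[Oa]{Oa} T.~Oaku, \emph{Regular $b$-functions of $D$-modules}, J. Pure Appl. Algebra 213 (2009).

\bibitem[OT]{OT} T.~Oaku, N.~Takayama, \emph{Algorithms for $D$-modules: restriction, tensor product, localization, and local cohomology groups}, J. Pure Appl. Algebra 156 (2001), 267--308.

\bibitem[OTW]{OTW} T.~Oaku, N.~Takayama, U.~Walther, \emph{A localization algorithm for $D$-modules}, J. Symbolic Comput. 29 (2000), 721--728.

\bibitem[SST]{SST} M.~Saito, B.~Sturmfels, N.~Takayama, \emph{Gr\"obner deformations of hypergeometric differential equations}, Springer, 2000.

\bibitem[SW]{SW} M.~Schulze, U.~Walther, \emph{Irregularity of hypergeometric systems via slopes along coordinate subspaces}, Duke Math. J. 142 (2008), 465--509.

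\end{thebibliography}

\end{document}
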